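# Correlations of RMT Characteristic Polynomials and Integrability: Beta Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the values of the Dyson index $\beta$ for which correlation functions of characteristic polynomials obey a closed nonlinear differential equation, that is, one whose order and degree do not grow with the matrix size or the replica parameters. (i) For every rational $\beta>0$ such an equation exists, for all semiclassical potentials and any number of characteristic polynomials. (ii) For every irrational $\beta$ it does not: in the Gaussian ensemble of size $n$, a generic one-point function satisfies no algebraic differential equation of order below $n+1$. (iii) For the Gaussian ensembles with $\beta=2k$ or $\beta=2/k$, which include the orthogonal and symplectic ones, we give a closed equation explicitly.

## 1. Introduction

### 1.1. Motivation and definitions

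Averages of characteristic polynomials generate spectral correlators, gap probabilities and replica partition functions. For $\beta>0$ they take the form

$$
\Pi_{n|p}(\boldsymbol\varsigma;\boldsymbol\kappa)=\int_{\mathbb R^n}\prod_{j=1}^n w(\lambda_j)\,|\Delta_n(\boldsymbol\lambda)|^\beta\,d\boldsymbol\lambda,\qquad
w(\lambda)=z(\lambda)\,e^{-V(\lambda)}\prod_{\alpha=1}^p(\varsigma_\alpha-\lambda)^{\kappa_\alpha}. \tag{1.1}
$$

Here $\Delta_n$ is the Vandermonde determinant, the $\kappa_\alpha$ are complex, and the normalisation constant is omitted. We write $\gamma=\beta/2$.

The weight is *semiclassical of complexity $N$* if $V'=g/f$ for polynomials with $p+\deg f+\deg g\le N$. Their coefficients may depend on $n$. The $\varsigma_\alpha$ are distinct complex numbers at which $f\neq0$. The real $\varsigma_\alpha$ and the real zeros of $f$ cut the line into intervals. On each interval we choose a continuous branch of $w$ and let $z$ be an arbitrary complex constant. We assume that $(1+|\lambda|)^{\beta(n-1)}w$ is integrable.

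This setting includes moments of $|\det|$. It also includes unions of intervals as integration domains, by letting $z$ vanish and treating the endpoints as points $\varsigma_\alpha$ with $\kappa_\alpha=0$.

We study $\Pi_{n|p}$ along lines,

$$
y(t)=\Pi_{n|p}(\boldsymbol\varsigma+t\boldsymbol v;\boldsymbol\kappa), \tag{1.2}
$$

where $t$ is small and real, and $v_\alpha$ is real whenever $\varsigma_\alpha$ is. A family of functions is **closed** if there are $R$ and $D$ such that each member satisfies an equation $P(t,y,y',\dots,y^{(R)})=0$, with $P\ne0$ a polynomial of degree at most $D$. The coefficients may depend on the member. A Painlevé equation containing $n$ and $\kappa$ as parameters is the model example.

Earlier work falls into three groups.

- *The case $\beta=2$.* Osipov and Kanzieper (2010) derived closed equations for the Gaussian, Laguerre, Jacobi and Cauchy weights from the KP hierarchy and the Virasoro constraints. They left open whether their procedure closes for other potentials, and asked for a theory at $\beta=1,4$. For general semiclassical weights at $\beta=2$, the integral is an isomonodromic $\tau$ function (Bertola, Eynard and Harnad 2006).

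- *Other special values.* At $\beta=1,4$, Adler and van Moerbeke (2001) obtained equations for the classical weights that are inductive in $n$, and Widom (1999) reduced the correlation kernels to those of $\beta=2$. Rumanov (2015, 2016) constructed Lax pairs at the soft edge for even $\beta$ and related $\beta=6$ to Painlevé II; see also Grava, Its, Kapaev and Mezzadri (2016). For the particular exponent $\kappa=\beta$, the classical weights give linear equations of fixed order when $\beta$ is even (Rahman and Forrester 2021).

- *General $\beta$.* One-point functions of the classical weights solve linear systems of size $n+1$ (Forrester 1993). Forrester and Rains (2012) observed that the connection matrix of the Jacobi system factorises at rational $\beta$, whereas its monodromy is irreducible for generic irrational $\beta$.

### 1.2. Main results at a glance

**Theorem 1.** *Let $\beta>0$ be rational and let $N\ge1$. There is a nonzero homogeneous polynomial $\mathcal P_{\beta,N}$ with integer coefficients such that*

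$$
\mathcal P_{\beta,N}(y,y',y'',\dots)=0
$$

*for every function (1.2) of complexity $N$. The same equation holds for all $n$, $V$, $z$, $\boldsymbol\kappa$, $\boldsymbol\varsigma$ and $\boldsymbol v$.*

For the converse, let $\Pi_n(\varsigma)$ denote (1.1) with $p=1$, $z=1$, $V=\lambda^2$ and $\operatorname{Im}\varsigma>0$.

**Theorem 2.** *Let $\beta>0$ be irrational.*

*(i) If $\kappa+\gamma j\notin\mathbb Z$ for $j=0,\dots,n-1$, then $\Pi_n,\Pi_n',\dots,\Pi_n^{(n)}$ are algebraically independent over $\mathbb C(\varsigma)$.*

*(ii) Replace $ze^{-V}$ by any fixed weight $w_0$ that is continuous and nonzero at some point, with $(1+|\lambda|)^{-C}w_0$ integrable for some $C$. Then the functions $\varsigma_1\mapsto\Pi_{n|3}$, with all other arguments varying, do not form a closed family.*

Consequently, for any semiclassical weight as in (ii) and any $p\ge3$, **the correlation functions form a closed family if and only if $\beta$ is rational**. For the Gaussian weight this holds for every $p\ge1$.

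The equation of Theorem 1 is large. A much smaller one is available in the following cases.

**Theorem 3.** *Let $k\ge1$ be an integer and $\varphi=\Pi_n'/\Pi_n$. Set*

$$
(\nu,\hat\kappa,\varepsilon)=\begin{cases}(-kn,\ \kappa,\ 1),&\beta=2k,\\ (n,\ -k\kappa,\ -k),&\beta=2/k.\end{cases}
$$

*Define $u_0=0$, $u_1=\nu$, $h_0=k\varphi$, and $h_m=-k\,u_{m+1}'/m$ for $m\geq1$, where*

$$
2\varepsilon u_{m+2}=h_m-2\varepsilon\varsigma u_{m+1}+(\hat\kappa+m-k)u_m-\sum_{i+j=m+1}u_iu_j\qquad(m\ge0). \tag{1.3}
$$

*Then $\varphi$ satisfies the following equation of order $2k+1$:*

$$
\det\big[h_{i+j}-i\,u_{i+j}\big]_{0\le i\le k,\ 1\le j\le k+1}=0. \tag{1.4}
$$

For $\beta=1$ and $\beta=4$ one has $k=2$, and (1.4) is a $3\times3$ determinant.

### 1.3. Outline of the paper

Section 2 describes the method. Sections 3 and 4 prove Theorem 1, Section 5 proves Theorem 2, and Section 6 proves Theorem 3. Section 7 lists what remains open.

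## 2. Structure of the Theory

*Insertion.* We first treat weights that are products of powers, and insert one more factor $\det(x-\mathcal H)^{-\gamma}$ into the average. The result obeys a linear equation of Belavin, Polyakov and Zamolodchikov (1984), abbreviated BPZ. This is standard; see the review by Rumanov (2014).

*Finite monodromy.* Continuation in $x$ multiplies the constants $z$ by powers of $e^{\mathrm i\pi\beta}$. For rational $\beta$, the branches therefore span a space of dimension bounded independently of $n$. The contour calculus goes back to Dotsenko and Fateev (1984). Summing over filling numbers to obtain finite monodromy is modelled on Iorgov, Lisovyy and Teschner (2015), who treat central charge one, that is, $\beta=2$.

*Balance.* At infinity the branches behave like $x^{-\gamma n}$ or $x^{\gamma n+O(1)}$, and the second kind is no more numerous than the first. Hence the number of zeros of their Wronskian is bounded independently of $n$.

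*Projection.* Isomonodromic deformation and the BPZ equation then give a polynomial differential system of bounded size. Elimination yields a scalar equation, and a limit extends it to all semiclassical weights.

## 3. From Characteristic Polynomials to a Monodromy Problem

### 3.1. Fuchsian weights and auxiliary integrals

Fix real points $a_1<\dots<a_N$, $N\ge2$, and put $I_j=(a_j,a_{j+1})$. Let $w(\lambda)=z_j\prod_i|\lambda-a_i|^{\kappa_i}$ on $I_j$, and $w=0$ elsewhere. Write $\partial_i=\partial/\partial a_i$ and

$$
\langle X\rangle_{n,z}=\int_{\lambda_1<\dots<\lambda_n}X\prod_jw(\lambda_j)\prod_{i<j}(\lambda_j-\lambda_i)^{2\gamma}\,d\boldsymbol\lambda,\qquad Z(a)=\langle1\rangle_{n,z}.
$$

In this section $\operatorname{Re}\kappa_i>0$ and $z_j\ne0$. For $\pm\operatorname{Im}x>0$ define, with principal branches,

$$
\Psi^\pm(x;z)=\Big\langle\prod_{j=1}^n(x-\lambda_j)^{-\gamma}\Big\rangle_{n,z},
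$$

$$
F_i^\pm(x;z)=\frac1{\Gamma(1-\gamma)}\int_{a_i}^x\frac{d\mu}{(x-\mu)^{\gamma}}\prod_{s=1}^N(\mu-a_s)^{\kappa_s}\Big\langle\prod_{j=1}^{n-1}\frac{(\mu-\lambda_j)^{2\gamma}}{(x-\lambda_j)^{\gamma}}\Big\rangle_{n-1,z}.
$$

The path is straight. The second formula is continued analytically from $0<\gamma<1$ to $\operatorname{Re}\gamma>0$ by the usual replacement

$$
\frac1{\Gamma(1-\gamma)}\int_{a_i}^x\frac{d\mu}{(x-\mu)^{\gamma}}\ \longmapsto\ \frac{\Gamma(\gamma)}{2\pi\mathrm i}\oint\frac{d\mu}{(\mu-x)^{\gamma}}.
$$

The loop runs along the segment from $a_i$, once around the circle $|\mu-x|=|\operatorname{Im}x|/2$, and back. Parametrising the intervals and the loop affinely shows that these integrals are analytic in $(x,a,\kappa)$. Locally uniformly in $\gamma$, they obey

$$
|\Psi^\pm|+|F_i^\pm|\le C(1+|x|)^C|\operatorname{Im}x|^{-C}, \tag{3.1}
$$

where $C$ may depend on all the parameters.

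*The BPZ equation.* Up to constant factors, all these functions have the same integrand

$$
\Phi=\Delta_n^{2\gamma}\prod_{j=1}^n(x-\lambda_j)^{-\gamma}\prod_i(\lambda_j-a_i)^{\kappa_i},
$$

with $\mu$ counted as one of the $\lambda_j$. Partial fractions give

$$
\gamma\sum_j\frac{\partial}{\partial\lambda_j}\frac{\Phi}{x-\lambda_j}=\partial_x^2\Phi-\sum_i\frac{\kappa_i\partial_x\Phi+\gamma\,\partial_i\Phi}{x-a_i}.
$$

The boundary terms vanish, so $\Psi^\pm$ and $F_i^\pm$ solve

$$
\partial_x^2\psi=\sum_{i}\frac{\kappa_i\,\partial_x\psi+\gamma\,\partial_i\psi}{x-a_i}. \tag{3.2}
$$

### 3.2. The jump across the real axis

Put $q=e^{\mathrm i\pi\gamma}$ and $\omega_j=\exp(\mathrm i\pi\sum_{s>j}\kappa_s)$. Let $\sigma_i$ multiply $z_i,\dots,z_{N-1}$ by $q^2$, so that $\sigma_N$ is the identity.

**Lemma 1.** *For both $i=j$ and $i=j+1$, the continuation of $\Psi^-(x;z)$ across $I_j$ equals*

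$$
\Psi^+(x;\sigma_iz)-\frac{2\pi\mathrm i\,q\,z_j}{\Gamma(\gamma)\,\omega_j}\,F_i^+(x;z). \tag{3.3}
$$

*The mirror statement, with $\pm$ exchanged and all phases reversed, also holds.*

*Proof.* Let first $0<\gamma<1$, so that boundary values at $x\in I_j$ exist by dominated convergence. Denote by $[u,v;c]$ the integral $\langle\prod_s|x-\lambda_s|^{-\gamma}\rangle_n$ with three changes: $z_j$ becomes $u$ on $(a_j,x)$, it becomes $v$ on $(x,a_{j+1})$, and $z_{j+1},z_{j+2},\dots$ are multiplied by $c$. Each eigenvalue to the right of $x$ gives $\Psi^\pm$ a phase $q^{\mp1}$. Hence

$$
\Psi^-(z)=[z_j,qz_j;q],\qquad\Psi^+(\sigma_jz)=[q^2z_j,qz_j;q],\qquad\Psi^+(\sigma_{j+1}z)=[z_j,q^{-1}z_j;q].
$$

In $F_j^+$ the variable $\mu$ lies in $(a_j,x)$, and each eigenvalue to its right gives a further phase $q^2$. Suppose that $m$ of the $n$ variables, including $\mu$, lie in $(a_j,x)$. Summing over which one is $\mu$ gives the factor $\omega_jz_j^{m-1}(q^{2m}-1)/(q^2-1)$. Therefore

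$$
(q^2-1)\Gamma(1-\gamma)\,z_j\omega_j^{-1}F_j^+=[q^2z_j,qz_j;q]-[z_j,qz_j;q].
$$

In $F_{j+1}^+$ the variable $\mu$ lies in $(x,a_{j+1})$, the orientation is reversed, and $(x-\mu)^{-\gamma}$ has phase $q^{-1}$. The same summation gives

$$
(q^2-1)\Gamma(1-\gamma)\,z_j\omega_j^{-1}F_{j+1}^+=[z_j,q^{-1}z_j;q]-[z_j,qz_j;q].
$$

Since $(q^2-1)\Gamma(1-\gamma)=2\pi\mathrm iq/\Gamma(\gamma)$, the boundary values of $\Psi^-$ and (3.3) agree.

Functions obeying (3.1) have distributional boundary values, and two of them continue each other across an interval where these values agree (Hörmander 1983, Section 3.1). The boundary values are holomorphic in $\gamma$, so their equality extends to $\operatorname{Re}\gamma>0$. The mirror statement is proved in the same way. ∎

### 3.3. Finite monodromy at rational $\beta$

Let $l$ be the denominator of $\gamma$, so that $q^{2l}=1$. The *cone* at $a_i$ is the set $\pi/4\le\arg(x-a_i)\le3\pi/4$.

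**Proposition 1.** *Fix a configuration $a^0$. For $(\kappa,z)$ in a dense subset of $(\gamma,\gamma+1)^N\times(\mathbb C^*)^{N-1}$, there is a row vector $\psi(x;a)$ of $r\le2l^{N-2}$ solutions of (3.2) with the following properties.*

*(a) It continues along all paths in $\mathbb C\setminus\{a_i\}$, with monodromy matrices independent of $a$ and with at most power growth at the $a_i$ and at infinity. Moreover, $\Psi^+(x;z)=\psi\,\xi$ for a constant column $\xi$.*

*(b) Its components are linearly independent at $a=a^0$.*

*(c) It is bounded as $x\to a_i$ in the cone. As $x\to\infty$ in a cone, $\psi_s=O(|x|^{\theta_s})$, where*

$$
\sum_s\theta_s\le l^{N-2}\big(N(\gamma+1)+1\big).
$$

*Proof of (a).* Let $z'$ run over the vectors obtained by multiplying the components of $z$ by $l$-th roots of unity. The $\sigma_i$ permute this finite set. Let $\mathcal W^\pm$ be the span of all $\Psi^\pm(\cdot\,;z')$ and $F_1^\pm(\cdot\,;z')$.

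Comparing the two forms of (3.3) shows that $F_{j+1}^\pm-F_j^\pm$ is a combination of the $\Psi^\pm$. Thus $F_1^\pm$ may be replaced by any $F_i^\pm$ in this definition.

Across $I_j$, Lemma 1 continues $\Psi^\mp$ into $\mathcal W^\pm$. Solving (3.3) for $F_j^+$ shows that it continues into $\mathcal W^-$, and likewise $F_j^-$ continues into $\mathcal W^+$. Across $(a_N,\infty)$, the functions $\Psi^+,F_N^+$ continue to $\Psi^-,F_N^-$. Across $(-\infty,a_1)$, the functions $\Psi^+,F_1^+$ continue to constant multiples of $\Psi^-,F_1^-$. So every crossing maps $\mathcal W^\pm$ into $\mathcal W^\mp$, with coefficients independent of $a$.

Now expand according to the numbers of eigenvalues in the intervals:

$$
\Psi^+=\sum_{|\mathbf n|=n}z^{\mathbf n}\Psi_{\mathbf n},\qquad F_1^+=\sum_{|\mathbf m|=n-1}z^{\mathbf m}F_{\mathbf m}.
$$

By finite Fourier inversion, $\mathcal W^+$ is spanned by the partial sums over nonempty residue classes of $\mathbf n$ and of $\mathbf m$ modulo $l$. Let $\psi$ list these sums, $r_1$ of the first kind and $r_2$ of the second. Adding one eigenvalue to $I_1$ injects the second set of classes into the first, so

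$$
r_2\le r_1\le l^{N-2}. \tag{3.4}
$$

Power growth follows from (3.1). Indeed, $\log|\psi_s|$ is subharmonic, and we may average it over the disc about $x$ of radius $|x-a_i|/2$, or $|x|/2$ near infinity.

*Proof of (b).* The Wronskian of $\psi$ is holomorphic in $(\kappa,z)$, so it suffices to show that it does not vanish identically. Take $z=(1,\delta,\dots,\delta)$ and divide each partial sum by its lowest power of $\delta$. As $\delta\to0$ it tends to the single term whose filling numbers in $I_2,\dots,I_{N-1}$ are less than $l$. We show that these terms are independent when all $\kappa_i$ equal a large integer $L$.

Put $\varpi(x)=\prod_i(x-a_i)$, and let $c_j$ be the unique maximum point of $|\varpi|$ on $I_j$. As $L\to\infty$, the eigenvalues in $I_j$ concentrate at $c_j$. After division by constants,

$$
\Psi_{\mathbf n}\to\prod_j(x-c_j)^{-\gamma n_j},\qquad
\varpi^{-L}F_{\mathbf m}\to\Big(\frac{\varpi'}{\varpi}\Big)^{\gamma-1}\prod_j(x-c_j)^{\gamma m_j},
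$$

uniformly on a small disc about $a_1+\mathrm i$. The second limit is Watson's lemma for loop integrals. It applies because $|\varpi|$ has its strict maximum on $[a_1,x]$ at $x$, with nonzero slope.

Within each group, the limits have distinct monodromy characters about the $c_j$ and are therefore independent. A linear relation valid for arbitrarily large $L$ must thus involve both groups. Normalise its two coefficient vectors separately and pass to a subsequence. Then constant multiples of $\varpi^L$ converge on a subdisc to a nonzero holomorphic function. This is impossible, since $\varpi$ is not constant.

*Proof of (c).* In the cone at $a_i$ we have $|x-\lambda|\ge c|a_i-\lambda|$ for real $\lambda$, and the loop of $F_i^+$ scales with $|x-a_i|$. Since $\kappa_i>\gamma$, both $\Psi^+$ and $F_i^+$ are bounded there, and they span $\mathcal W^+$. At infinity, the same scaling gives the exponents

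$$
\theta=-\gamma n\quad\text{for }\Psi^+,\qquad\theta=\gamma n+\sum_i\kappa_i+1-2\gamma\quad\text{for }F_1^+.
$$

By (3.4), their sum over the components is at most $r_2(\sum_i\kappa_i+1)$. ∎

## 4. From the Monodromy Problem to Characteristic Polynomials

Take $\psi$ as in Proposition 1. In this section a number is called *controlled* if its absolute value has a bound depending only on $\beta$ and $N$.

### 4.1. Counting apparent singularities

Let $Y_0(x)$ have rows $\psi,\psi',\dots,\psi^{(r-1)}$, taken at $a=a^0$. By (a) and (b),

$$
\det Y_0=b(x)\prod_i(x-a_i^0)^{e_i},
$$

where $b$ is a polynomial that does not vanish at the $a_i^0$. Property (c) and Cauchy's estimates give

$$
\operatorname{Re}e_i\ge-\tfrac12r(r-1),\qquad\deg b+\sum_i\operatorname{Re}e_i\le\sum_s\theta_s.
$$

Hence $\deg b$ and all $\operatorname{Re}e_i$ are controlled.

By (a), $Y_0'Y_0^{-1}$ is the companion matrix of a Fuchsian equation. It is bounded at infinity, and it has poles of order at most $r$ at the $a_i^0$ and at the zeros of $b$.

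### 4.2. Isomonodromic deformation

We use the standard Riemann–Hilbert construction (Malgrange 1983). Choose small disjoint closed discs about the $a_i^0$, free of zeros of $b$. On the $i$-th circle, the matrix

$$
\mathcal J_i=Y_0(x-a_i+a_i^0)\,Y_0(x)^{-1}
$$

is single-valued, and it equals the identity at $a=a^0$. For $a$ near $a^0$, the small-norm problem $T=T_i\mathcal J_i$, $T(\infty)=1$, has a unique solution. Here $T$ is holomorphic and invertible outside the discs, $T_i$ is so inside the $i$-th disc, and both are analytic in $a$.

Put $Y=TY_0(x)$ outside the discs and $Y=T_iY_0(x-a_i+a_i^0)$ inside them. Then $Y$ has the same monodromy as $\psi(\cdot\,;a)$, and

$$
\partial_xY=AY,\qquad\partial_iY=B_iY,\qquad B_i=-(\text{principal part of }A\text{ at }a_i). \tag{4.1}
$$

The matrix $A$ is rational and bounded at infinity. Its poles lie at the $a_i$ and at the fixed zeros of $b$, and have controlled order. The formula for $B_i$ follows from Liouville's theorem: $B_i$ vanishes at infinity, is regular away from $a_i$, and $B_i+A$ is regular at $a_i$.

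The vector $\psi Y^{-1}$ is single-valued with power growth, hence rational. Its pole orders can be read off along vertical rays, using Cramer's rule and (c).

- At $a_i$, the order is at most $\frac12r(r-1)+\operatorname{Re}e_i$.
- At infinity, it is at most $\sum_s\theta_s-\deg b-\sum_i\operatorname{Re}e_i$.
- Its remaining poles are cancelled by $b$.

Divide $Y$ by $b(x)\prod_i(x-a_i)^c$, with $c$ a sufficiently large controlled integer. This preserves (4.1) and the stated properties of $A$, and it gives

$$
\psi=UY,\qquad U=\sum_{m=0}^dU_m(a)\,x^m,\qquad d\text{ controlled}. \tag{4.2}
$$

By interpolation, the rows $U_m$ are analytic in $a$.

### 4.3. A closed polynomial system

**Proposition 2.** *Near $a^0$ there is a controlled number of functions $X_1,\dots,X_K$ of $a$ with two properties. Each $\partial_iX_s$ is a polynomial of controlled degree in the $X$'s, with constant coefficients. The integral $Z$ is a quadratic polynomial in the $X$'s.*

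*Proof.* *The connection.* Let $\mathcal A$ be the algebra generated by the $a_i$, the reciprocals of the differences between each $a_i$ and the other poles, and the entries of the partial fraction coefficients of $A$. The compatibility condition

$$
\partial_iA=\partial_xB_i+[B_i,A]
$$

expresses the derivatives of these coefficients as elements of $\mathcal A$. So $\mathcal A$ is closed under every $\partial_i$.

*The vector $U$.* Substituting (4.2) into (3.2) and cancelling $Y$ gives

$$
\gamma\sum_j\frac{\partial_jU+UB_j}{x-a_j}=U''+2U'A+U(A'+A^2)-\sum_j\frac{\kappa_j(U'+UA)}{x-a_j}. \tag{4.3}
$$

Let $\mathcal M_s$ be the $\mathcal A$-module generated by the derivatives of order at most $s$ of the entries of all $U_m$. Then $\partial_j\mathcal M_s\subset\mathcal M_{s+1}$.

Fix $i$ and write $U=\sum_mG_m(x-a_i)^m$. The $G_m$ and the $U_m$ are $\mathcal A$-linear combinations of each other. Entry by entry, the coefficient of $(x-a_i)^{m-1}$ in (4.3) shows that

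$$
\partial_iG_m\in\mathcal M_0+\sum_{m'<m}\ \sum_{j\ne i}\mathcal A\,\partial_jG_{m'}.
$$

We claim that $\partial_i^{m+1}G_m\in\mathcal M_m$. This is clear for $m=0$. For $m>0$, apply $\partial_i^m$ to the last display and use that $\partial_i^mG_{m'}\in\mathcal M_{m-1}$ by induction.

It follows that $\partial_i^{d+1}U_m\in\mathcal M_d$ for all $i$ and $m$. Every derivative of order $Nd+1$ contains some $\partial_i^{d+1}$. Hence $\mathcal M_{Nd+1}=\mathcal M_{Nd}$.

*The integral.* The function $x^{\gamma n}\Psi^+$ is holomorphic at infinity, with value $Z$. The column $Y_0\xi$ consists of $\Psi^+$ and its derivatives at $a^0$. Therefore

$$
\chi=x^{\gamma n}Y\xi=\sum_{m\ge0}\chi_mx^{-m}
$$

is holomorphic at infinity, and (4.2) gives $Z=\sum_{m=0}^dU_m\chi_m$. Since $\partial_i\chi=B_i\chi$ and $B_i=O(1/x)$, each $\partial_i\chi_m$ is $\mathcal A$-linear in $\chi_0,\dots,\chi_{m-1}$.

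Take as the $X$'s the generators of $\mathcal A$ and of $\mathcal M_{Nd}$, together with the entries of $\chi_0,\dots,\chi_d$. Only a controlled number of expansions and substitutions was used, so all degrees are controlled. ∎

### 4.4. Projection and the proof of Theorem 1

*Fuchsian weights.* Let $K$ and $e$ bound the number of functions and the degrees in Proposition 2, and put $R=K+1$. Along a real line through $a^0$, the derivative $Z^{(j)}$ has degree at most $2+je$ in the $X$'s. So the monomials of degree $D$ in $Z,\dots,Z^{(R)}$ span a space of dimension at most $(D(2+Re)+1)^K$.

There are $\binom{D+R}{R}\ge D^{K+1}/R!$ such monomials. For a controlled $D$ they are therefore linearly dependent.

Let $\mathcal P$ be the Wronskian of the monomials of degree $D$ in $y,\dots,y^{(R)}$, where $y$ is a differential indeterminate. It is homogeneous with integer coefficients, and it is nonzero because these monomials are independent over the constants. We have proved that

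$$
\mathcal P(Z,Z',\dots)=0\quad\text{at }a^0. \tag{4.4}
$$

The left side is polynomial in $z$ and in the direction $\boldsymbol v$, and holomorphic for $\operatorname{Re}\kappa_i>-1$. So (4.4) holds for all these parameter values, and $a^0$ was arbitrary.

*Points off the support.* Let $\mathcal D$ be a finite union of compact intervals. Consider a product of powers on $\mathcal D$, with some singular points in $\mathbb C\setminus\mathcal D$. If these points lie on the real axis to the right of $\mathcal D$, the weight is Fuchsian, with some $z_j=0$.

The integral is holomorphic in each such point and entire in its exponent, and $\mathbb C\setminus\mathcal D$ is connected. Hence (4.4) holds for all positions and exponents. Changes of branch are absorbed in $z$.

*Semiclassical weights.* In (1.2) substitute $\lambda\mapsto\lambda+t\rho(\lambda)$. Here $\rho$ is piecewise linear with compact support, vanishes near the real zeros of $f$, and equals $v_\alpha$ at each real $\varsigma_\alpha$. Every difference $\lambda_i-\lambda_j$ or $\varsigma_\alpha-\lambda_j$ is multiplied by $1+O(t)$. Thus $y(t)$ is holomorphic in a complex disc.

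We now make two approximations. First, delete small neighbourhoods of $\pm\infty$ and of the real zeros of $f$. Second, write $V=V_0+(\text{logarithmic terms})$ with $V_0$ rational, and replace $e^{-V_0}$ by $(1-V_0/L)^L$.

Both approximations converge uniformly on the $t$-disc, so all derivatives converge. The resulting weights are products of powers on a compact set, with at most $4N+3$ singular points, including the endpoints. The polynomial $\mathcal P$ for $4N+3$ points annihilates all their integrals, and hence the limit. This proves Theorem 1. ∎

## 5. Absence of Closed Equations at Irrational $\beta$

### 5.1. The linear system

For the moment let $\beta>0$ be arbitrary. Insert the elementary symmetric polynomial $e_m(\boldsymbol\mu)$, where $\mu_j=\lambda_j-\varsigma$, into $\Pi_n$, and call the result $J_m$. Thus $J_0=\Pi_n$.

Let $\Phi$ be the integrand of $\Pi_n$, and let $\hat{\boldsymbol\mu}_i$ omit $\mu_i$. Differentiating at fixed $\boldsymbol\mu$, and using that $\sum_i\partial_{\mu_i}[\mu_ie_{m-1}(\hat{\boldsymbol\mu}_i)\Phi]$ integrates to zero, gives

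$$
J_m'=2(m-n)\varsigma J_m-2(m+1)J_{m+1}-\alpha_mJ_{m-1},\qquad0\le m\le n, \tag{5.1}
$$

where $J_{-1}=J_{n+1}=0$ and

$$
\alpha_m=(n-m+1)\big(\kappa+1+\gamma(n-m)\big).
$$

This is the Gaussian form of the system of Forrester (1993). Its solutions are entire. Elimination gives a monic equation of order $n+1$ for $J_0$, with coefficients polynomial in $(\varsigma,\kappa)$.

The leading matrix in (5.1) has distinct eigenvalues. Substitution gives the formal solutions at infinity,

$$
e^{(m-n)\varsigma^2}\varsigma^{\vartheta_m}\big(\mathbf e_m+O(1/\varsigma)\big),\qquad\vartheta_m=m\alpha_m-(m+1)\alpha_{m+1}. \tag{5.2}
$$

Two features of the exponents will be used:

$$
\vartheta_m\in(\kappa+1)\mathbb Z+\gamma\mathbb Z,\qquad\vartheta_m=-3\gamma m^2+(\text{an affine function of }m). \tag{5.3}
$$

### 5.2. Irreducibility

**Lemma 2.** *Under the hypotheses of Theorem 2(i), the system (5.1) is irreducible over $\mathbb C(\varsigma)$.*

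*Proof.* *Shifting $\kappa$.* Let $\kappa>-1$ and $\varsigma$ be real. The integrals with factors $|\varsigma-\lambda_i|^\kappa$ and exactly $j$ eigenvalues to the left of $\varsigma$ also solve (5.1). They form a basis, since $\log J_0\sim(j-n)\varsigma^2$ as $\varsigma\to+\infty$.

For each of them, $J_n$ at $\kappa$ equals $\pm J_0$ at $\kappa+1$. Hence the last component of any solution at $\kappa$ solves the scalar equation at $\kappa+1$. This statement is a polynomial identity in $\kappa$, so it holds for all $\kappa$.

If $\alpha_1\cdots\alpha_n\ne0$, then $J_n=0$ forces $J=0$, and the two systems are rationally gauge equivalent. Under our hypotheses, the systems at $\kappa+i$, $i\in\mathbb Z$, are therefore all equivalent.

*The degree of a subsystem.* Suppose there is a proper nonzero subsystem. The exponentials in (5.2) are distinct, so it is formally spanned by the solutions with $m$ in some set $S$.

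Let $\mathbf p(\varsigma)$ be its Plücker vector, with coprime polynomial entries. The wedge product of those formal solutions is a scalar multiple of $\mathbf p$. Since $\mathbf p$ never vanishes and (5.1) has polynomial coefficients, the logarithmic derivative of this scalar is a polynomial. Comparing its $1/\varsigma$ term with (5.2) gives

$$
\deg\mathbf p=\sum_{m\in S}\vartheta_m=(\kappa+1)A_S+\gamma B_S,
$$

where the integers $A_S,B_S$ do not depend on $\kappa$.

If the degree were zero, the subsystem would be the coordinate subspace indexed by $S$. This is impossible, because all entries next to the diagonal in (5.1) are nonzero. So the degree is a positive integer.

The same holds at every $\kappa+i$, with the same $S$. This forces $A_S=0$. Then $\gamma B_S$ is a positive integer, which contradicts irrationality. ∎

### 5.3. Proof of Theorem 2

*Part (i).* Let $\mathcal G$ be the differential Galois group of (5.1) over $\mathbb C(\varsigma)$. We use three standard facts (van der Put and Singer 2003, Chapters 1 and 3).

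- An irreducible system gives an irreducible representation of $\mathcal G$.
- The group is connected if the field generated by the solutions contains no algebraic function outside $\mathbb C(\varsigma)$.
- It contains the exponential torus and the formal monodromy at infinity. In the basis (5.2), these are $\operatorname{diag}(\tau^{m-n})$ for $\tau\in\mathbb C^*$, and $\operatorname{diag}(e^{2\pi\mathrm i\vartheta_m})$.

Our field consists of meromorphic functions on $\mathbb C$, and an algebraic one is rational. So $\mathcal G$ is connected, and its Lie algebra $\mathfrak g$ acts irreducibly.

Conjugation by the diagonal matrices above multiplies the matrix unit $E_{ij}$ by $\tau^{i-j}$ and by $e^{2\pi\mathrm i(\vartheta_i-\vartheta_j)}$. By (5.3) and the irrationality of $\gamma$, these characters are nontrivial and pairwise distinct for $i\ne j$. Hence $\mathfrak g$ is spanned by diagonal matrices and some of the $E_{ij}$.

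Fix $j$. Since $[E_{si},E_{ij}]=E_{sj}$ for $s\ne j$, the span of $\mathbf e_j$ and of the $\mathbf e_i$ with $E_{ij}\in\mathfrak g$ is invariant. By irreducibility, all $E_{ij}$ with $i\neq j$ lie in $\mathfrak g$. Thus $\mathcal G\supset SL_{n+1}$, and $\mathcal G$ is transitive on nonzero solutions.

The function $\Pi_n$ is nonzero, since it is asymptotic to a nonzero multiple of $\varsigma^{n\kappa}$ at $\mathrm i\infty$. Any polynomial relation among $\varsigma,\Pi_n,\dots,\Pi_n^{(n)}$ therefore holds for every solution of the scalar equation. Initial data are arbitrary, so the relation is trivial.

*Part (ii).* Let $w_0$ be continuous and nonzero at $x_0$. Choose

$$
\varsigma_1=x_0+\frac{\varsigma}{\sqrt L},\quad\kappa_1=\tfrac12,\qquad\varsigma_{2,3}=x_0\pm\mathrm i,\quad\kappa_{2,3}=-L,
$$

and substitute $\lambda=x_0+u/\sqrt L$. The last two factors become $(1+u^2/L)^{-L}$, which tends to $e^{-u^2}$. The region away from $x_0$ contributes an exponentially small amount. So, after multiplication by constants, $\Pi_{n|3}$ converges to $\Pi_n(\varsigma)$ with $\kappa=\frac12$, locally uniformly in the upper half-plane.

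Bounds $R,D$ survive affine changes of variable and multiplication by constants. They also survive such limits: normalise the coefficient vectors and pass to a subsequence. A closed family would thus give an equation of order at most $R$ for every $\Pi_n$. This contradicts (i) when $n\ge R$. ∎

## 6. Explicit Equations for Gaussian Ensembles

We prove Theorem 3, using the weight $w=e^{-\varepsilon\lambda^2}(\varsigma-\lambda)^\kappa$ with $\varepsilon>0$. The rank-two equation below is a finite-$n$ counterpart of the Lax pairs of Rumanov (2015).

### 6.1. The case $\beta=2k$

Insert $\prod_j(x-\lambda_j)^{-k}$ into $\Pi_n$ to obtain $\Psi(x)$, defined off the real axis. Put $s=x-\varsigma$, $\nu=-kn$ and

$$
u=\frac{\Psi'}{\Psi},\qquad H=s\frac{\Psi''}{\Psi}+(2\varepsilon xs+k-\kappa)u,
$$

where primes on $\Psi$ denote $x$-derivatives. The calculation of Section 3.1, with the Gaussian factor included, gives

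$$
H=2\varepsilon\nu s+k\,\partial_\varsigma\log\Psi\qquad(s\text{ fixed}).
$$

As $x\to\mathrm i\infty$, expand $u\sim\sum_{m\ge1}u_ms^{-m}$ and $H\sim2\varepsilon\nu s+\sum_{m\ge0}h_ms^{-m}$. Then

$$
\log\Psi\sim\nu\log s+\log\Pi_n-\sum_{m\ge1}\frac{u_{m+1}}{m}s^{-m}.
$$

Comparing coefficients gives the definitions in Theorem 3, including (1.3).

*The jump.* Move the contours across $x$. After one residue has been taken, the factor $\Delta_n^{2k}$ makes the integrand regular at $x$ in the other variables. So the jump of $\Psi$ across the real axis is a constant multiple of

$$
\eta(x)=\partial_\mu^{k-1}\Big[w(\mu)\int_{\mathbb R^{n-1}}\prod_{j=1}^{n-1}\frac{w(\lambda_j)(\mu-\lambda_j)^{2k}}{(x-\lambda_j)^{k}}\,\Delta_{n-1}^{2k}\,d\boldsymbol\lambda\Big]_{\mu=x}.
$$

The ratio $\eta/w$ is a polynomial divided by $s^{k-1}$. It is asymptotic to $(-2\varepsilon)^{k-1}\Pi_{n-1}x^{kn-1}$, with $\Pi_0=1$. Also $\Psi\sim\Pi_nx^{-kn}$, uniformly in both closed half-planes, by a small shift of the contours.

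*The Wronskians.* Let $W=\Psi\eta'-\Psi'\eta$ and $W_2=\Psi'\eta''-\Psi''\eta'$. After division by $w$, neither has a jump. Liouville's theorem gives

$$
W=w\,b(s)\,s^{-k},\qquad W_2=w\,c(s)\,s^{-k-1},
$$

with polynomials $b,c$. Whenever $\Pi_n\Pi_{n-1}\ne0$, the degree of $b$ is exactly $k$.

The identity $W\Psi''-W'\Psi'+W_2\Psi=0$ becomes $bH-sb'u=-c$. Write $b=\sum_ib_is^i$. The coefficient of $s^{-j}$, $j\ge1$, gives

$$
\sum_{i=0}^kb_i\,(h_{i+j}-i\,u_{i+j})=0.
$$

This proves (1.4).

*The order.* By (1.3), the $(i,j)$ entry is a nonzero constant times $\varphi^{(i+j)}$, plus terms of lower order. By induction on the size, every leading principal minor is a nonzero differential polynomial. The highest derivative $\varphi^{(2k+1)}$ occurs only in the last entry, so the order is exactly $2k+1$.

### 6.2. The case $\beta=2/k$

We use the $\beta\leftrightarrow4/\beta$ duality of Gaussian moments (Dumitriu and Edelman 2006; Desrosiers 2009). Let $p_j=\sum_i\lambda_i^j$, so that $p_0=n$, and let $\mathbb E$ be the normalised Gaussian average. As $\varsigma\to\mathrm i\infty$, the function $\Pi_n$ has, up to a constant factor, the asymptotic series

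$$
\varsigma^{n\kappa}\,\mathbb E\exp\Big(-\kappa\sum_{j\ge1}\frac{p_j}{j\varsigma^j}\Big). \tag{6.1}
$$

For polynomials $X$ in $p_1,p_2,\dots$ and $m\ge-1$, the Virasoro constraints read

$$
2\varepsilon\,\mathbb E[p_{m+2}X]=\mathbb E\Big[\Big(\gamma\sum_{j=0}^mp_jp_{m-j}+(1-\gamma)(m+1)p_m+\sum_{j\ge1}jp_{j+m}\partial_{p_j}\Big)X\Big].
$$

They determine all moments as polynomials in $n$ and $1/\varepsilon$. They are invariant under

$$
(\gamma,n,\varepsilon,p_j)\mapsto(1/\gamma,\,-\gamma n,\,-\varepsilon/\gamma,\,-\gamma p_j).
$$

Hence the series (6.1) at $(\gamma,n,\kappa,\varepsilon)=(1/k,n,\kappa,1)$ equals the series at $(k,-n/k,-k\kappa,-k)$.

At $\gamma=k$, the series satisfies (1.4) for all positive integers $n$, all $\kappa$ and all $\varepsilon>0$. Coefficient by coefficient, these are polynomial identities in $n,\kappa,\varepsilon^{\pm1}$. They therefore hold at the dual parameters too. So for $\beta=2/k$, the determinant in (1.4) decays faster than every power along the imaginary axis.

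Clear its denominators to obtain a homogeneous differential polynomial $E$ in $\Pi_n$. By (5.1) and (5.2), $E$ solves a linear equation whose exponential factors at infinity are among $e^{-j\varsigma^2}$, $j\ge0$. None of these decays on the imaginary axis.

Such an equation has a basis of solutions asymptotic to its formal solutions along that ray (Wasow 1965). No nonzero solution can therefore decay faster than every power. Hence $E=0$, which completes the proof of Theorem 3. ∎

## 7. Conclusions

The existence of closed equations for correlation functions of characteristic polynomials is decided by the rationality of $\beta$. The positive result covers every semiclassical weight and includes the classes $\beta=1,4$ asked for by Osipov and Kanzieper. It also covers finite-$n$ gap probabilities and extreme eigenvalue distributions.

Three questions remain open. We have not determined the least possible order at a given rational $\beta$. For general non-Gaussian weights, our converse uses three characteristic polynomials rather than one. Finally, our order and degree bounds pass to any large-$n$ limit that converges with all derivatives, but we have not proved such convergence for the Tracy–Widom laws.

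## References

Adler M and van Moerbeke P 2001 Hermitian, symmetric and symplectic random ensembles: PDEs for the distribution of the spectrum *Ann. Math.* **153** 149

Belavin A A, Polyakov A M and Zamolodchikov A B 1984 Infinite conformal symmetry in two-dimensional quantum field theory *Nucl. Phys. B* **241** 333

Bertola M, Eynard B and Harnad J 2006 Semiclassical orthogonal polynomials, matrix models and isomonodromic tau functions *Commun. Math. Phys.* **263** 401

Desrosiers P 2009 Duality in random matrix ensembles for all $\beta$ *Nucl. Phys. B* **817** 224

Dotsenko V S and Fateev V A 1984 Conformal algebra and multipoint correlation functions in 2D statistical models *Nucl. Phys. B* **240** 312

Dumitriu I and Edelman A 2006 Global spectrum fluctuations for the $\beta$-Hermite and $\beta$-Laguerre ensembles via matrix models *J. Math. Phys.* **47** 063302

Forrester P J 1993 Recurrence equations for the computation of correlations in the $1/r^2$ quantum many-body system *J. Stat. Phys.* **72** 39

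Forrester P J and Rains E M 2012 A Fuchsian matrix differential equation for Selberg correlation integrals *Commun. Math. Phys.* **309** 771

Grava T, Its A, Kapaev A and Mezzadri F 2016 On the Tracy–Widom$_\beta$ distribution for $\beta=6$ *SIGMA* **12** 105

Hörmander L 1983 *The Analysis of Linear Partial Differential Operators I* (Berlin: Springer)

Iorgov N, Lisovyy O and Teschner J 2015 Isomonodromic tau-functions from Liouville conformal blocks *Commun. Math. Phys.* **336** 671

Malgrange B 1983 Sur les déformations isomonodromiques I *Mathématique et Physique* (Progr. Math. 37) (Boston: Birkhäuser) p 401

Osipov V Al and Kanzieper E 2010 Correlations of RMT characteristic polynomials and integrability: Hermitean matrices *Ann. Phys.* **325** 2251

Rahman A A and Forrester P J 2021 Linear differential equations for the resolvents of the classical matrix ensembles *Random Matrices Theory Appl.* **10** (arXiv:1908.04963)

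Rumanov I 2014 Beta ensembles, quantum Painlevé equations and isomonodromy systems arXiv:1408.3847

Rumanov I 2015 Classical integrability for beta-ensembles and general Fokker–Planck equations *J. Math. Phys.* **56** 013508

Rumanov I 2016 Painlevé representation of Tracy–Widom$_\beta$ distribution for $\beta=6$ *Commun. Math. Phys.* **342** 843

van der Put M and Singer M F 2003 *Galois Theory of Linear Differential Equations* (Berlin: Springer)

Wasow W 1965 *Asymptotic Expansions for Ordinary Differential Equations* (New York: Interscience)

Widom H 1999 On the relation between orthogonal, symplectic and unitary matrix ensembles *J. Stat. Phys.* **94** 347
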